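\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\dD}{{\partial\mathbb{D}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
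\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Right Limits of Matrix-valued CMV Operators]
{Right Limits and a Borg-type Theorem for Matrix-valued CMV Operators
with Arbitrary Spectral Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the right limits of CMV operators with $m\times m$
Verblunsky coefficients whose absolutely continuous spectrum has
multiplicity at least a given function $\ka$. They are exactly the
operators whose transmission amplitudes $t_1,\dots,t_m$ satisfy
$\sum_i\arcsin t_i\geq\pi\ka/2$ almost everywhere. For maximal
multiplicity this is the reflectionless condition of Remling's theorem.
For smaller multiplicity a right limit need not have a single
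reflectionless channel.

From this we obtain the sharp form of Rakhmanov's theorem for all
multiplicities, and a Borg-type theorem that assumes neither maximal
multiplicity nor a connected spectrum. The necessary condition also holds
for block Jacobi matrices. It implies that a bounded potential on a
discrete half-strip tends to zero if it leaves the absolutely continuous
part of the Laplacian unchanged.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper determines what absolutely continuous (a.c.) spectrum of
arbitrary multiplicity says about the coefficients of a matrix-valued CMV
operator at infinity. Throughout, $\B$ is the open unit ball of
$\C^{m\times m}$ in the operator norm, Verblunsky coefficients are
sequences $\al=\{\al_n\}_{n\in\Z}\subset\B$, and $\mu_0$ is normalized
Lebesgue measure on the unit circle $\dD$.

Two lines of work lead to this question. The first goes back to Borg
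\cite{Bo46}, who showed that a periodic potential without spectral gaps is
constant. Later proofs replace periodicity by the reflectionless property
and extend to matrix coefficients \cite{CGHL00}. For CMV operators the
scalar result is due to Gesztesy and Zinchenko \cite{GZ06}, and the matrix
result is the following.

\begin{theorem}[\cite{Zi10}]\label{t1.1}
Suppose the CMV operator with coefficients $\al$ is reflectionless and its
spectrum is an arc of length $\ell$ with midpoint $-g$. Then
$\al_n=g^n\cos(\ell/4)\ga$ for a fixed unitary matrix $\ga$.
\end{theorem}

The second line explains why reflectionless operators matter for arbitrary
coefficients. A sequence $\be$ is a \emph{right limit} of $\al$ if
$\al_{n+n_l}\to\be_n$ for all $n\in\Z$, along some sequence
$n_l\to\infty$. Building on \cite{BP00}, Remling \cite{Re11} proved the
next theorem for Jacobi matrices. The CMV version is due to Breuer,
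Ryckman, and Zinchenko.

\begin{theorem}[\cite{Re11}, \cite{BRZ09}]\label{t1.2}
Let $m=1$. Every right limit of $\al$ is reflectionless on the essential
support of the a.c.\ spectrum of the right half-lattice operator.
\end{theorem}

Combined with Borg-type theorems, this yields convergence results of the
kind first found by Rakhmanov \cite{Ra83} and Denisov \cite{De04}. Matrix
versions of those results are in \cite{VA07} and \cite{DKS10}. Recently
Acharya \cite{Ac26} and Carvalho and Freitas \cite{CF26} extended
Remling's theorem to block Jacobi operators.

All of these matrix results concern a.c.\ spectrum of maximal multiplicity
$m$. That is a severe restriction: already for the Laplacian on a strip
the multiplicity varies with the energy. For ergodic operators Kotani and
Simon \cite{KS88} expressed the multiplicity through Lyapunov exponents,
and there are transfer matrix criteria for general operators
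\cite{BST26}. To our knowledge no analog of Theorem~\ref{t1.2} has been
available below maximal multiplicity. The natural guess is that
multiplicity $k$ forces $k$ reflectionless channels in each right limit.
We show that this guess is false, and we find the correct statement.

Let $k_\al(\ze)\in\{0,\dots,m\}$ be the multiplicity function of the a.c.\
part of the right half-lattice operator. Let $F$ and $G$ be the Schur
functions of the right and left halves of $\al$ (see Section~\ref{s2}).
The \emph{transmission matrix} is
\begin{equation}\label{1.1}
\cT(F,G)=(I-F^*F)^{1/2}(I-GF)^{-1}(I-GG^*)^{1/2}.
\end{equation}
We write its singular values at $\ze\in\dD$ as $\sin\psi_i(\ze;\al)$, with
$0\le\psi_1\le\dots\le\psi_m\le\pi/2$, and call the $\psi_i$ the
\emph{transmission angles}. An angle $\pi/2$ is a reflectionless channel
and an angle $0$ is a closed one. (For the scattering interpretation in
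the scalar case see \cite{JLP14}.) Our main result is the following.

\begin{theorem}\label{t1.3}
Let $\ka\colon\dD\to\{0,\dots,m\}$ be measurable and let
$\be=\{\be_n\}_{n\in\Z}\subset\B$. The following are equivalent:

$(i)$ $\be$ is a right limit of a sequence $\al\subset\B$ with
$k_\al\ge\ka$ a.e.

$(ii)$ $\psi_1(\ze;\be)+\dots+\psi_m(\ze;\be)\ge\frac\pi2\,\ka(\ze)$ for
a.e.\ $\ze\in\dD$.
\end{theorem}

Where $\ka=m$, condition $(ii)$ says that $\be$ is reflectionless. Where
$\ka<m$, the angle $\pi\ka/2$ can be shared among the channels in any way.
For example, take $\be_0=aI$ with $0\le a<1$ and $\be_n=0$ otherwise. This
barrier reflects the fraction $a^2$ of the intensity in every channel and
at every energy. It is a right limit of an operator with a.c.\ spectrum on
almost all of $\dD$ if and only if $a\le\cos(\pi/(2m))$.

The theorem and its proof have three further consequences.

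First, we find all possible limit points of $\al_n$ when $k_\al\ge\ka$
(Theorem~\ref{t5.1}). This is the sharp form of Rakhmanov's theorem. It
includes the inequality
\begin{equation}\label{1.2}
\int_0^{2\pi}k_\al(e^{i\theta})\,d\theta
\le4\liminf_{n\to\infty}\Tr\arccos|\al_n|.
\end{equation}

Second, the case of equality gives a Borg-type theorem
(Theorem~\ref{t5.2}). It singles out the sequences $\al_n=a\ga u^n$ with
$\ga$ and $u$ unitary. Those of Theorem~\ref{t1.1} are the ones with
scalar $u$.

Third, for a block Jacobi matrix with off-diagonal entries $A_n$ the a.c.\
multiplicity has integral at most $4\liminf\Tr|A_n|$
(Theorem~\ref{t6.1}). For $m=1$ this is due to Deift and Simon
\cite{DS83} in the ergodic Schr\"odinger case and to Poltoratski and
Remling \cite{PR09} in general; for the case of equality see
\cite{Re11a}. We deduce a Rakhmanov-type theorem on strips that needs no
hypothesis on the essential spectrum (Corollary~\ref{c6.2}). The converse
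half of Theorem~\ref{t1.3} is proved here only for CMV operators.

The proof of necessity rests on the fact that $\psi_1+\dots+\psi_m$ is a
plurisuperharmonic function of $(F,G)$. The domain $\B\times\B$ is the
complex crown \cite{AG90} of the symmetric space $\B$, and
plurisubharmonicity of invariant functions with convex radial part on such
domains is due to Burns, Halverscheid, and Hind \cite{BHH03}. We give a
direct proof, because we need explicit majorants and the case of equality.
The majorants are traces of $\Xi$-functions of the kind used in the trace
formulas of \cite{Zi10}. The idea of studying limits through
semicontinuity of scalar reflection coefficients is Remling's \cite{Re15}.
The proof of sufficiency uses the substitution $w=z^n$ in a family of
analytic discs, as in \cite{BS92}. Scalar approximation results of a
related kind are in \cite{PR11}.

Section~\ref{s2} introduces the transmission angles and proves a trace
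inequality. Sections~\ref{s3} and~\ref{s4} prove the two implications of
Theorem~\ref{t1.3}. Section~\ref{s5} contains the Rakhmanov- and Borg-type
theorems, and Section~\ref{s6} treats block Jacobi matrices.
Appendix~\ref{sA} collects the facts on Schur functions that we use.

\section{Transmission Angles and a Trace Inequality}\label{s2}

The M\"obius maps $\vp_a$, the group $\cG$, and the notation
$\tau^\sharp$ are defined in Appendix~\ref{sA}. We write $\omega_z$ for
harmonic measure on $\dD$ at $z\in\D$, and
$s_1(a)\ge\dots\ge s_m(a)$ for the singular values of a matrix $a$.

\begin{hypothesis}\label{h2.1}
$m\in\N$ and $\al=\{\al_n\}_{n\in\Z}$ is a sequence in $\B$.
\end{hypothesis}

Put $\rho_n=(I-\al_n^*\al_n)^{1/2}$ and
$\widetilde\rho_n=(I-\al_n\al_n^*)^{1/2}$, and let the unitary matrix
$\Theta_n=\big(\begin{smallmatrix}-\al_n&\widetilde\rho_n\\
\rho_n&\al_n^*\end{smallmatrix}\big)$ act on the sites $n-1$, $n$ of
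$\ell^2(\Z)^m$. The CMV operator is
$\U=(\bigoplus_n\Theta_{2n})(\bigoplus_n\Theta_{2n+1})$. Replacing $\al_0$
by $I$ splits off the right half-lattice operator $\U_+$.

Let $\Phi_\pm(z,n)$ be the Weyl--Titchmarsh (anti-)Schur functions of
\cite{CGZ07}, \cite{Zi10}, and put $F_n=\Phi_+(\cdot,n)$ and
$G_n=\Phi_-(\cdot,n)^{-1}$. Their Riccati equations
\cite[Sect.~3]{Zi10} can be written as
\begin{equation}\label{2.1}
F_{n-1}(z)=z\,\vp_{-\al_n^*}(F_n(z)),\qquad
G_n(z)=\vp_{\al_n}(zG_{n-1}(z)),\qquad z\in\D.
\end{equation}
These relations determine the Schur functions $F_n$ and $G_n$. They give
$F_n(0)=0$, $G_n(0)=\al_n$, $\|F_n(z)\|\le|z|$, and $G_n(z)\in\B$. The
spectral measure of $\U_+$ has Carath\'eodory function
$(I+F_0)(I-F_0)^{-1}$ \cite{CGZ07}. Hence
\begin{equation}\label{2.2}
k_\al(\ze)=\rank\big(I-F_0(\ze)^*F_0(\ze)\big)\quad\text{a.e.}
\end{equation}
The operator $\U$ is reflectionless on a set $E$ if $G_0=F_0^*$ a.e.\ on
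$E$ \cite[Sect.~3]{Zi10}. For unitary $u,v$, the \emph{gauge
transformation} $\al_n\mapsto u\al_nv$ replaces $(F_n,G_n)$ by
$(v^*F_nu^*,uG_nv)$.

Call a pair $(F,G)\in\overline\B\times\overline\B$ \emph{admissible} if
$I-GF$ is invertible. The matrix $\cT(F,G)$ in \eqref{1.1} is continuous
on admissible pairs, and it is a contraction by Lemma~\ref{l2.2} below. We
write its singular values as $\sin\psi_i(F,G)$ with
$0\le\psi_1\le\dots\le\psi_m\le\pi/2$, and set
\[
\Psi_j=\psi_1+\dots+\psi_j,\qquad\Psi=\Psi_m.
\]

\begin{lemma}\label{l2.2}
$(i)$ For $\tau\in\cG$, the map $(F,G)\mapsto(\tau(F),\tau^\sharp(G))$
preserves admissibility and the singular values of $\cT$. These are at
most $1$.

$(ii)$ For $F,G\in\B$ there is $\tau\in\cG$ with
$\tau(F)=\tau^\sharp(G)=ib$, where $b=\diag(b_1,\dots,b_m)$ and
$\psi_l(F,G)=\pi/2-2\arctan b_l$ for $1\le l\le m$.

$(iii)$ An admissible pair has $\Psi=m\pi/2$ if and only if $G=F^*$.

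$(iv)$ If $F\in\overline\B$ and $\rank(I-F^*F)=k$, then
$\sup_{C\in\B}\Psi_j(F,C)\ge\frac\pi2(k-m+j)_+$.
\end{lemma}

\begin{proof}
$(i)$ With $Y=G^*$, the matrix $\cT^*\cT$ has the same eigenvalues as
\[
(I-F^*Y)^{-1}(I-F^*F)(I-Y^*F)^{-1}(I-Y^*Y).
\]
By \eqref{A.3}, applying $\tau$ to $F$ and $Y$ changes this matrix by a
similarity. If $F,G\in\B$ we can move $F$ to $0$, and then
$\cT=(I-GG^*)^{1/2}$ is a contraction. The general case follows by
continuity.

$(ii)$ Move $F$ to $0$ and use the singular value decomposition to reach a
pair $(0,a)$, with $a\ge0$ diagonal and its entries nonincreasing. Write
$a=2b(I+b^2)^{-1}$ with $0\le b<I$, and apply
\begin{equation}\label{2.3}
\tau_b=-i\vp_{-b}.
\end{equation}
Since $\vp_{-b}(0)=-b$ and $\vp_{-b}(a)=b$, this gives the pair $(ib,ib)$.
Finally, $\cT(ib,ib)=\cos(2\arctan b)$.

$(iii)$ If $G=F^*$, then $\cT=I$. If $\cT$ is unitary, then $F,G\in\B$ and
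$b=0$ in $(ii)$, so $G=F^*$.

$(iv)$ As $r\uparrow1$, $\cT(F,rF^*)$ tends to the projection onto the
range of $I-F^*F$.
\end{proof}

For $F,G\in\B$ consider the Cayley transforms
\begin{equation}\label{2.4}
P=(I+F)(I-F)^{-1},\qquad Q=(I+G)(I-G)^{-1}.
\end{equation}
We have
\begin{gather*}
P+Q=2(I-G)^{-1}(I-GF)(I-F)^{-1},\\
\Re P=(I-F^*)^{-1}(I-F^*F)(I-F)^{-1},\\
\Re Q=(I-G)^{-1}(I-GG^*)(I-G^*)^{-1}.
\end{gather*}
Thus $\cT(F,G)$ has the same singular values as
\begin{equation}\label{2.5}
\widehat\cT(P,Q)=2(\Re P)^{1/2}(P+Q)^{-1}(\Re Q)^{1/2}.
\end{equation}
The next lemma is the basic estimate. The logarithm is the principal one.

\begin{lemma}\label{l2.3}
Let $P,Q$ be $j\times j$ matrices with $\Re P>0$ and $\Re Q>0$. Then, for
either sign,
\begin{equation}\label{2.6}
\Tr\arcsin|\widehat\cT(P,Q)|\le h_\pm(P,Q):=\frac{j\pi}2\mp\Im\Tr\ln(P+Q).
\end{equation}
If equality holds, then $\Re P=\Re Q$.
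\end{lemma}

\begin{proof}
Passing to $(Q^*,P^*)$ exchanges the signs, so it suffices to treat $h_+$.
Write $P+Q=Y^{1/2}(I+ix)Y^{1/2}$ with $Y=\Re(P+Q)$ and $x=x^*$. Then
$\Im\Tr\ln(P+Q)=\Tr\arctan x$. Indeed, both sides are continuous branches
of $\arg\det(P+Q)$ on a convex set, and they agree when $x=0$. Define
\[
V=\begin{pmatrix}(\Re P)^{1/2}\\(\Re Q)^{1/2}\end{pmatrix}Y^{-1/2},\qquad
H=V(\pi I-2\arctan x)V^*,\qquad
\Gamma=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
\]
Then $V^*V=I$, $H\ge0$, $\Tr H=2h_+$, and
\[
e^{iH}=I-2V(I+ix)^{-1}V^*.
\]
The upper right block of this unitary matrix is $-\widehat\cT(P,Q)$. Write
the singular values of that block as $\sin\psi_l$ with
$\psi_l\in[0,\pi/2]$.

Consider the unitary matrices $U(s)=e^{isH}\Gamma e^{-isH}\Gamma$,
$0\le s\le1$. By the cosine-sine decomposition of $e^{iH}$, the
eigenvalues of $U(1)$ are $e^{\pm2i\psi_l}$, $1\le l\le j$. The family
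$U(s)$ is analytic, so it has analytic eigenvalues $e^{i\theta_p(s)}$ with
$\theta_p(0)=0$ and analytic orthonormal eigenvectors $v_p(s)$
\cite[Ch.~II]{Ka80}. Since $U'=iHU-iU\Gamma H\Gamma$, we have
$\theta_p'=(v_p,(H-\Gamma H\Gamma)v_p)$. Therefore, with $\|\cdot\|_1$ the
trace norm,
\[
4\sum_l\psi_l\le\sum_p|\theta_p(1)|\le\|H-\Gamma H\Gamma\|_1\le2\Tr H=4h_+.
\]
This is \eqref{2.6}.

Two nonnegative matrices $H,H'$ satisfy $\|H-H'\|_1=\Tr H+\Tr H'$ only if
their ranges are orthogonal. So equality forces $V^*\Gamma V=0$, which
means $\Re P=\Re Q$.
\end{proof}

\begin{theorem}\label{t2.4}
Let $1\le j\le m$ and $(F_*,G_*)\in\B\times\B$. There is a bounded
pluriharmonic function $h\ge\Psi_j$ on $\B\times\B$ with
$h(F_*,G_*)=\Psi_j(F_*,G_*)$.

Consequently, if $F,G\colon\D\to\B$ are analytic, then $\Psi_j(F,G)$ is
superharmonic, the boundary pair $(F(\ze),G(\ze))$ is admissible a.e., and
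\begin{equation}\label{2.7}
\Psi_j(F(z),G(z))\ge\int_\dD\Psi_j(F(\ze),G(\ze))\,d\omega_z(\ze),\qquad
z\in\D.
\end{equation}
\end{theorem}

\begin{proof}
The maps $\tau$ and $\tau^\sharp$ are analytic, so by Lemma~\ref{l2.2} we
may assume $F_*=G_*=ib$. Let $\iota\colon\C^j\to\C^m$ be the inclusion of
the first $j$ coordinates. With $P,Q$ as in \eqref{2.4}, put
\[
h(F,G)=h_+(\iota^*P\iota,\iota^*Q\iota).
\]
This function is pluriharmonic with values in $[0,j\pi]$. At $(ib,ib)$ we
have $P=Q=e^{2i\arctan b}$, so $h=\Psi_j$ there.

For a general pair,
\[
\widehat\cT(\iota^*P\iota,\iota^*Q\iota)^{-1}
=W_Q^*\,\widehat\cT(P,Q)^{-1}W_P,\qquad
W_P=(\Re P)^{1/2}\iota\,(\iota^*\Re P\,\iota)^{-1/2},
\]
and $W_P$, $W_Q$ are isometries. So the $l$th smallest singular value of
$\widehat\cT(\iota^*P\iota,\iota^*Q\iota)$ is at least $\sin\psi_l(F,G)$.
Lemma~\ref{l2.3} now gives $\Psi_j\le h$.

For analytic $F,G$, the continuous function $\Psi_j(F,G)$ is thus touched
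from above at each point by a bounded harmonic function. Hence it is
superharmonic. The function $\det(I-GF)$ is bounded, analytic, and not
identically zero, so its boundary values are nonzero a.e. It follows that
$\Psi_j(F(z),G(z))$ has the boundary values $\Psi_j(F(\ze),G(\ze))$. The
Poisson formula for the harmonic majorant at $z$ gives \eqref{2.7}.
\end{proof}

On the unit circle, \eqref{2.1} says that
\begin{equation}\label{2.8}
(F_{n-1},G_{n-1})=(\tau(F_n),\tau^\sharp(G_n)),\qquad
\tau=\ze\,\vp_{-\al_n^*}\in\cG.
\end{equation}
Hence the angles $\psi_i(\ze;\al)=\psi_i(F_n(\ze),G_n(\ze))$ and their sums
$\Psi_j(\ze;\al)$ do not depend on $n$. They are also gauge invariant. At
the origin,
\begin{equation}\label{2.9}
\psi_i(F_n(0),G_n(0))=\arccos s_i(\al_n).
\end{equation}

\begin{theorem}\label{t2.5}
Assume Hypothesis~\ref{h2.1}. For all $n\in\Z$ and $1\le j\le m$,
\begin{equation}\label{2.10}
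\int_\dD\Psi_j(\ze;\al)\,d\mu_0(\ze)\le\sum_{i=1}^j\arccos s_i(\al_n).
\end{equation}
If equality holds for $j=m$ and some $n$, and $\al_n=w|\al_n|$ with $w$
unitary, then
\begin{equation}\label{2.11}
\al_{n-l}=w\al_{n+l}^*w,\qquad l\in\Z.
\end{equation}
\end{theorem}

\begin{proof}
The inequality is \eqref{2.7} at $z=0$.

Suppose equality holds for $j=m$. After the gauge transformation
$\al\mapsto w^*\al$ we may assume that $w=I$ and
$\al_n=a=2b(I+b^2)^{-1}$ with $0\le b<I$. Let $P(z)$ and $Q(z)$ be the
Cayley transforms of $\tau_b(F_n(z))$ and $\tau_b^\sharp(G_n(z))$, with
$\tau_b$ from \eqref{2.3}. Then
\[
h_+(P(z),Q(z))\ge\Psi(F_n(z),G_n(z))\ge\int_\dD\Psi(\ze;\al)\,d\omega_z(\ze).
\]
The two outer functions are harmonic and agree at $z=0$, so they agree
everywhere. By Lemma~\ref{l2.3}, $\Re(P-Q)=0$ in $\D$. Thus $P-Q$ is
constant, and it vanishes at $0$.

The identity $P=Q$ means $\vp_{-b}(G_n)=-\vp_{-b}(F_n)=\vp_b(-F_n)$. By
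\eqref{A.4} we get $G_n=\vp_a(-F_n)$, that is, $zG_{n-1}=-F_n$. By
\eqref{2.1} this reads
$G_{n-1}=\vp_{\al_{n+1}^*}(-F_{n+1})$. Setting $z=0$ gives
$\al_{n-1}=\al_{n+1}^*$, and then $zG_{n-2}=-F_{n+1}$. Induction proves
\eqref{2.11} for $l\ge0$. Taking adjoints gives it for $l<0$.
\end{proof}

\section{The Necessary Condition for Right Limits}\label{s3}

The left half of $\al$ has no influence on right limits. We may therefore
replace it by whatever left half transmits best, and we may make this
choice separately at each $\ze$.

\begin{theorem}\label{t3.1}
Assume Hypothesis~\ref{h2.1}. For $z\in\D$ and $1\le j\le m$,
\begin{equation}\label{3.1}
\liminf_{n\to\infty}\Psi_j(F_n(z),G_n(z))
\ge\frac\pi2\int_\dD(k_\al-m+j)_+\,d\omega_z.
\end{equation}
\end{theorem}

\begin{proof}
Call the left-hand side $u(z)$. For a constant $C\in\B$, define $G_n^C$,
$n\ge0$, by $G_0^C=C$ and the second relation in \eqref{2.1}. The pairs
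$(F_n,G_n^C)$ satisfy \eqref{2.8}. Hence \eqref{2.7} gives
\[
\Psi_j(F_n(z),G_n^C(z))\ge p_C(z):=
\int_\dD\Psi_j(F_0(\ze),C)\,d\omega_z(\ze).
\]
The first $n$ Taylor coefficients of $G_n^C$ and $G_n$ coincide, so
$\|G_n^C(z)-G_n(z)\|\le2|z|^n$. Moreover, $\Psi_j$ is uniformly continuous
on the compact set of admissible pairs with $\|F\|\le|z|$ and $\|G\|\le1$.
Therefore $u\ge p_C$ for every $C\in\B$.

Let $\{C_l\}$ be dense in $\B$. By superharmonicity and Fatou's lemma, for
$|z|<r<1$ and $N\in\N$,
\[
u(z)\ge\int_\dD u(r\ze)\,d\omega_{z/r}(\ze)
\ge\int_\dD\max_{l\le N}p_{C_l}(r\ze)\,d\omega_{z/r}(\ze).
\]
Let $r\uparrow1$ and then $N\to\infty$. This gives
\[
u(z)\ge\int_\dD\sup_{C\in\B}\Psi_j(F_0(\ze),C)\,d\omega_z(\ze).
\]
Now apply Lemma~\ref{l2.2}\,$(iv)$ and \eqref{2.2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1.3}, $(i)\Rightarrow(ii)$]
Let $\al_{n+n_l}\to\be_n$. Then $F_{n_l}$ and $G_{n_l}$ converge in $\D$ to
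the functions $F_0^\be$ and $G_0^\be$ of $\be$. By \eqref{3.1} with $j=m$,
\[
\Psi(F_0^\be(z),G_0^\be(z))\ge\frac\pi2\int_\dD k_\al\,d\omega_z.
\]
Taking radial limits gives $\Psi(\ze;\be)\ge\frac\pi2k_\al(\ze)$ a.e.
\end{proof}

For recurrent coefficients, such as almost periodic ones, the guess
mentioned in the introduction is correct.

\begin{corollary}\label{c3.2}
If $\al\subset\B$ is a right limit of itself, then for a.e.\ $\ze$ exactly
$k_\al(\ze)$ transmission angles equal $\pi/2$ and the others vanish.
\end{corollary}

\begin{proof}
By \eqref{1.1} and \eqref{2.2}, at most $k_\al(\ze)$ angles are nonzero.
Their sum is at least $\frac\pi2k_\al(\ze)$.
\end{proof}

\section{The Construction of Right Limits}\label{s4}

We now prove that $(ii)$ implies $(i)$ in Theorem~\ref{t1.3}. The
sequence $\al$ will be an infinite concatenation of finite words; see
Appendix~\ref{sA} for words and their scattering coefficients
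$r,t,t',r'$. We first complete a long piece of $\be$ to a word with $\ka$
almost reflectionless channels. We then build words that rotate the
channels without reflecting, and use them to line up the open channels of
successive words.

We need a scalar model. For a measurable function
$\psi\colon\dD\to[0,\pi/2]$ with mean $\overline\psi>0$, put
\begin{equation}\label{4.1}
\eta_\psi(z)=i\int_\dD\frac{\xi+z}{\xi-z}
\Big(\frac\pi2-\psi(\xi)\Big)d\mu_0(\xi),\qquad
d_\psi=\tanh(\eta_\psi/2).
\end{equation}
Then $0\le\Im\eta_\psi<\pi/2$ and $(1+d_\psi)/(1-d_\psi)=e^{\eta_\psi}$, so
$d_\psi$ maps $\D$ into $\D$. By \eqref{2.5},
\begin{equation}\label{4.2}
\Psi(d_\psi(z),d_\psi(z))=\int_\dD\psi\,d\omega_z,\qquad
d_\psi(0)=i\tan(\pi/4-\overline\psi/2).
\end{equation}

\begin{lemma}\label{l4.1}
There is a scalar sequence $\be^\psi\subset\D$ whose transmission angle is
$\psi$ a.e.\ and for which $\be^\psi_0=\cos\overline\psi$.
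\end{lemma}

\begin{proof}
Apply $\tau_b^{-1}$, with $b=\tan(\pi/4-\overline\psi/2)$, to the pair
$(d_\psi,d_\psi)$. We obtain Schur functions with $F(0)=0$,
$G(0)=\cos\overline\psi$, and boundary angle $\psi$. Both have modulus
less than $1$ a.e.\ where $\psi>0$. So they come from a sequence in $\D$.
\end{proof}

In the next lemma, $e_k=\pi/2-\psi_{m-k+1}$ for $1\le k\le m$, and
$e_0=0$. Thus $e_k$ is small when $k$ channels are almost reflectionless.

\begin{lemma}\label{l4.2}
Suppose $\be\subset\B$ satisfies $\Psi(\ze;\be)\ge\frac\pi2\ka(\ze)$ a.e.
For all $\ep>0$ and $N\in\N$ there is a finitely supported sequence
$\ga\subset\B$ such that
\begin{equation}\label{4.3}
\max_{|n|\le N}\|\ga_n-\be_n\|<\ep,\qquad
\int_\dD e_{\ka(\ze)}\big(F_0^\ga(\ze),G_0^\ga(\ze)\big)\,d\mu_0(\ze)<\ep.
\end{equation}
\end{lemma}

\begin{proof}
Let $F,G$ be the Schur functions of $\be$ at the site $0$. The parameters
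$\varrho,s<1$ and $L,n,M\in\N$ below are chosen in this order, each
sufficiently close to $1$ or sufficiently large.

\emph{Step 1: analytic discs.} Put $F_\varrho(z)=F(\varrho z)$ and
$G_\varrho(z)=G(\varrho z)$. Let $\psi_i^\varrho(\ze)$ be the angles of
$(F_\varrho(\ze),G_\varrho(\ze))$, and let $\Psi^\varrho(\ze)$ be their
sum. Since $\Psi^\varrho\to\Psi(\cdot\,;\be)$ a.e.,
\begin{equation}\label{4.4}
\int_\dD\big(\ka-\tfrac2\pi\Psi^\varrho\big)_+\,d\mu_0\to0
\quad\text{as }\varrho\uparrow1.
\end{equation}
Choose $\tau_\ze$ and $b(\ze)$ as in Lemma~\ref{l2.2}\,$(ii)$ for the pair
$(F_\varrho(\ze),G_\varrho(\ze))$, with Borel dependence on $\ze$. For
fixed $\varrho$, the $\tau_\ze$ stay in a compact subset of $\cG$ and the
$\psi_i^\varrho$ are bounded away from $0$.

On a second copy of the circle, with variable $w$, lay arcs
$I_1(\ze),\dots,I_m(\ze)$ end to end, starting at $1$, with
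$\mu_0(I_i(\ze))=\frac2\pi\psi_i^\varrho(\ze)$. Together they wind
$\frac2\pi\Psi^\varrho(\ze)$ times around the circle, and no single arc
overlaps itself. So the set of points lying in fewer than $\ka(\ze)$ of
the arcs has measure at most $(\ka(\ze)-\frac2\pi\Psi^\varrho(\ze))_+$.

Let $d(\ze,w)$ be the diagonal matrix whose $i$th entry is $d_\psi(w)$ with
$\psi=\frac\pi2\chi_{I_i(\ze)}$. By \eqref{4.2}, $d(\ze,0)=ib(\ze)$.
Define
\[
D_+(\ze,w)=\tau_\ze^{-1}(d(\ze,sw)),\qquad
D_-(\ze,w)=(\tau_\ze^\sharp)^{-1}(d(\ze,sw)).
\]
These functions are measurable in $\ze$ and analytic for $|w|<1/s$. They
satisfy
\[
D_+(\ze,0)=F_\varrho(\ze),\qquad D_-(\ze,0)=G_\varrho(\ze),\qquad
\sup_{\dD\times\dD}\|D_\pm\|<1.
\]
The angles of $(D_+,D_-)$ are the numbers $\frac\pi2\omega_{sw}(I_i(\ze))$,
$1\le i\le m$. As $s\uparrow1$ they tend to $\frac\pi2\chi_{I_i(\ze)}(w)$
a.e. Together with \eqref{4.4}, this shows that for suitable $\varrho$ and
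$s$,
\begin{equation}\label{4.5}
\iint e_{\ka(\ze)}\big(D_+(\ze,w),D_-(\ze,w)\big)\,
d\mu_0(\ze)\,d\mu_0(w)<\ep.
\end{equation}

\emph{Step 2: the substitution $w=z^n$.} Let $p_\pm(\ze,w)$ be the Fej\'er
means of $D_\pm$ of order $L$ in both variables. They are bounded by
$\sup\|D_\pm\|<1$ and converge to $D_\pm$ in $L^2$. So \eqref{4.5} holds
for $p_\pm$ when $L$ is large.

The $p_\pm$ contain no negative powers of $w$. Their terms of degree $0$
in $w$ are the Fej\'er means of $F_\varrho$ and $G_\varrho$. Hence, for
$n>L+N+1$,
\[
F'(z)=p_+(z,z^n),\qquad G'(z)=p_-(z,z^n)
\]
are polynomials in $z$ of supremum norm less than $1$, and $F'(0)=0$. They
are the Schur functions at the site $0$ of a sequence $\ga'\subset\B$.
Their Taylor coefficients up to order $N$ are those of the two Fej\'er
means. These are as close as we like to the Taylor coefficients of $F$ and
$G$. So $\ga'$ satisfies the first inequality in \eqref{4.3}.

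If $g$ is continuous on $\dD\times\dD$ and $E\subset\dD$ is measurable,
then the Riemann--Lebesgue lemma gives
\[
\int_Eg(\ze,\ze^n)\,d\mu_0(\ze)\to
\int_E\int_\dD g(\ze,w)\,d\mu_0(w)\,d\mu_0(\ze).
\]
Apply this with $E=\{\ka=k\}$ and $g=e_k(p_+,p_-)$ for each $k$. We see
that $\ga'$ also satisfies the second inequality in \eqref{4.3} for large
$n$.

\emph{Step 3: truncation.} Let $\ga_l=\ga'_l$ for $|l|\le M$ and $\ga_l=0$
otherwise. By Lemma~\ref{lA.1}, applied to $F'$ and to $zG'$, the Schur
functions of $\ga$ converge to $F'$ and $G'$ in $L^2$ as $M\to\infty$. So
\eqref{4.3} holds for large $M$.
\end{proof}

The next lemma provides the words that rotate the channels.

\begin{lemma}\label{l4.3}
Let $W$ be a measurable function on $\dD$ whose values are unitary
matrices, and let $\ep>0$. There are a word, a constant unitary matrix
$v$, and a measurable function $\lambda\colon\dD\to\dD$ such that the
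coefficient $t$ of the word satisfies $\|t-\lambda vW\|<\ep$ outside a set
of measure less than $\ep$.
\end{lemma}

\begin{proof}
Fix $\ep'\in(0,1/2)$. Write $W=e^{iH}$ with $H$ bounded and measurable. By
Lusin's theorem, $H$ is continuous on a proper compact subset of $\dD$ of
measure greater than $1-\ep'$. By Lavrentiev's theorem there is a matrix
polynomial $p$ with $\|e^{ip}-W\|<\ep'$ on that subset.

Let $q$ be the scalar outer function with
$|q|=(1-\ep')/\max(1,\|e^{ip}\|)$ on $\dD$. Put $O=qe^{ip}$ and
$\lambda=q/|q|$. Then $O$ and $O^{-1}$ are bounded and analytic in $\D$,
$\|O\|\le1-\ep'$, and $\|O-\lambda W\|\le3\ep'$ on the same subset.

By spectral factorization \cite{WM57}, there is a bounded analytic $f$ with
$f^*f=I-O^*O$ a.e. Multiplying by $z$, we may assume $f(0)=0$. Also
$\|f\|_\infty<1$. Let $r_M,t_M$ be the coefficients of the word formed by
the first $M$ parameters of $f$, as in Lemma~\ref{lA.1}. Put
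$K_M=t_MO^{-1}$. By that lemma,
\[
K_M^*K_M=(O^{-1})^*(I-r_M^*r_M)O^{-1}\to I\quad\text{in }L^1
\]
and
\[
\ln|\det K_M(0)|^2=\cE(f)-\cE(r_M)\ge0.
\]
Use Hilbert--Schmidt norms. The first relation gives
\[
\|K_M(0)\|^2+\|K_M-K_M(0)\|_{L^2}^2=\|K_M\|_{L^2}^2\to m.
\]
The second gives $\|K_M(0)\|^2\ge m$, by the arithmetic-geometric mean
inequality. Hence $K_M-K_M(0)\to0$ in $L^2$. Any limit point $v$ of
$K_M(0)$ has $\|v\|^2=m$ and $|\det v|\ge1$, so it is unitary. Thus
$t_M\to vO$ in $L^2$ along a subsequence. The lemma follows on taking
$\ep'$ small and $M$ large.
\end{proof}

\begin{lemma}\label{l4.4}
Let $\be$, $\ka$, $\ep$, and $N$ be as in Lemma~\ref{l4.2}. Let
$\cN(\ze)\subset\C^m$ be a measurable family of subspaces of dimension
$\ka(\ze)$. There is a word with the following two properties.

$(a)$ It contains consecutive entries $v\ga_{-N},\dots,v\ga_N$, where $v$
is unitary and $\|\ga_n-\be_n\|<\ep$.

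$(b)$ Its coefficient $r$ satisfies $\|r(\ze)|_{\cN(\ze)}\|<\ep$ outside a
set of measure less than $\ep$.
\end{lemma}

\begin{proof}
Let $0<\ep'<1/8$ be small. Apply Lemma~\ref{l4.2} with $(\ep')^2$ in place
of $\ep$. Regard the resulting $\ga$ as a word that includes the sites
$|n|\le N$, and call its reflection coefficient $r_1$. Just to the left of
this word the pair of Schur functions is $(r_1,0)$. So \eqref{2.8} gives
$s_i(r_1)=\cos\psi_i(\cdot\,;\ga)$. Hence there is a measurable family of
subspaces $\cN_1(\ze)$ of dimension $\ka(\ze)$ such that
$\|r_1|_{\cN_1}\|\le\ep'$ outside a set of measure $\ep'$.

Choose a measurable unitary $W(\ze)$ mapping $\cN(\ze)$ onto
$\cN_1(\ze)$. Lemma~\ref{l4.3} provides a word with coefficients
$r_0,t_0,t_0',r_0'$ such that $\|t_0-\lambda vW\|<\ep'$ outside a set of
measure $\ep'$. Where this holds, unitarity of the scattering matrix gives
$\|r_0\|=\|r_0'\|\le(2\ep')^{1/2}\le1/2$.

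Follow this word by the word $v\ga$, whose reflection coefficient is
$r_1v^*$. By \eqref{A.6}, the combined word has
\[
r=r_0+t_0'(I-r_1v^*r_0')^{-1}r_1v^*t_0.
\]
Outside the two exceptional sets, $\|r_1v^*t_0|_\cN\|\le2\ep'$. Therefore
$\|r|_\cN\|\le(2\ep')^{1/2}+4\ep'$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1.3}, $(ii)\Rightarrow(i)$]
Let $\Pi(\ze)$ be the projection onto the first $\ka(\ze)$ coordinates. We
construct words $\Omega_1,\Omega_2,\dots$, each extending the previous one
to the right. We start with $\Omega_1=(0)$. Let
$r_l,t_l,t_l',r_l'$ be the coefficients of $\Omega_l$, and put
\[
\delta_l=1-\max_\dD\|r_l\|=1-\max_\dD\|r_l'\|>0,\qquad
\ep_l=2^{-l-1}\delta_l\min_{i\le l}\delta_i.
\]
Since $t_l$ is invertible, the range $\cN(\ze)$ of $t_l(\ze)\Pi(\ze)$ has
dimension $\ka(\ze)$. Obtain $\Omega_{l+1}$ by appending the word of
Lemma~\ref{l4.4} for this $\cN$, with $N=l$ and $\ep=\ep_l$. Call its
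unitary matrix $v_l$. By \eqref{A.6},
\begin{equation}\label{4.6}
\|(r_{l+1}-r_l)\Pi\|\le\ep_l/\delta_l=2^{-l-1}\min_{i\le l}\delta_i
\end{equation}
outside a set of measure less than $2^{-l}$.

Let $\al_1,\al_2,\dots$ be the limiting infinite word, and put $\al_n=0$
for $n\le0$. By the Borel--Cantelli lemma, for a.e.\ $\ze$ there is $l_0$
such that \eqref{4.6} holds at $\ze$ for all $l\ge l_0$. Then
$r_l(\ze)\Pi(\ze)$ converges, and its limit has norm at most
$1-\delta_{l_0}/2$. On the other hand, $r_l\to F_0$ in $\D$, and hence
weakly in $L^2(\dD)$. So the limit is $F_0(\ze)\Pi(\ze)$ a.e. Thus
$\|F_0\Pi\|<1$ a.e., and \eqref{2.2} gives $k_\al\ge\ka$ a.e.

Finally, let $v$ be a limit point of the $v_l$. By
Lemma~\ref{l4.4}\,$(a)$, the sequence $v\be$ is a right limit of $\al$. So
$\be$ is a right limit of $v^*\al$, which has the same multiplicity
function as $\al$.
\end{proof}

The construction gives no bound on $\sup_n\|\al_n\|$ in general. The next
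example shows that the failure of the channel-by-channel statement is not
caused by coefficients whose norms approach $1$.

\begin{example}\label{e4.5}
Let $m=2$ and let $E\subset\dD$ be an arc with $0<\mu_0(E)<1$. Put
$\psi=\pi/2$ and $\ka=2$ on $E$, and $\psi=\pi/4$ and $\ka=1$ elsewhere.
The sequence $\be=\be^\psi I_2$ satisfies condition $(ii)$ of
Theorem~\ref{t1.3}. So it is a right limit of some $\al$ with
$k_\al\ge\ka$. By \eqref{3.1} with $z=0$ and $j=1$,
\[
\limsup_{n\to\infty}\|\al_n\|\le\cos\big(\tfrac\pi2\mu_0(E)\big)<1.
\]
The operator $\U_+$ has a.c.\ spectrum on almost all of $\dD$. Yet off $E$
its right limit $\be$ reflects half of the intensity in each channel.
\end{example}

\section{Rakhmanov- and Borg-type Theorems}\label{s5}

We first describe all possible limit points of the coefficients. For
$\ka\equiv m$ the next theorem says that $\al_n\to0$, which is the matrix
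Rakhmanov theorem of \cite{VA07}.

\begin{theorem}\label{t5.1}
Let $\ka\colon\dD\to\{0,\dots,m\}$ be measurable. If $\al\subset\B$ and
$k_\al\ge\ka$ a.e., then every limit point $a\in\overline\B$ of $\al_n$ as
$n\to\infty$ satisfies
\begin{equation}\label{5.1}
\sum_{i=1}^j\arccos s_i(a)\ge
\frac14\int_0^{2\pi}\big(\ka(e^{i\theta})-m+j\big)_+\,d\theta,
\qquad1\le j\le m.
\end{equation}
Conversely, every $a\in\B$ that satisfies \eqref{5.1} is a limit point of
some such sequence.
\end{theorem}

\begin{proof}
The first statement is \eqref{3.1} at $z=0$, combined with \eqref{2.9}.

For the converse, put $y_i=\arccos s_i(a)>0$. Let $\phi_l$ be $\pi/2$ times
the indicator function of $\{\ka\ge m-l+1\}$, and let $x_l$ be its mean.
The vectors $x$ and $y$ have nondecreasing entries, and \eqref{5.1} says
that $y_1+\dots+y_j\ge x_1+\dots+x_j$ for all $j$. Hence $y\ge Sx$
entrywise for some doubly stochastic matrix $S$ \cite[Ch.~5]{MOA11}.

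The functions $\sum_lS_{il}\phi_l$, $1\le i\le m$, take values in
$[0,\pi/2]$. They add up to $\frac\pi2\ka$, and the $i$th has mean at most
$y_i$. Taking convex combinations with the constant $\pi/2$, we increase
them to functions $\psi^{(i)}$ with mean exactly $y_i$. By
Lemma~\ref{l4.1}, the sequence
$\be=\diag(\be^{\psi^{(1)}},\dots,\be^{\psi^{(m)}})$ satisfies condition
$(ii)$ of Theorem~\ref{t1.3}, and $\be_0=\diag(s_1(a),\dots,s_m(a))$. A
gauge transformation gives $\be_0=a$. Now apply Theorem~\ref{t1.3}.
\end{proof}

The Borg-type theorem is the case of equality in the trace inequality.

\begin{theorem}\label{t5.2}
Assume Hypothesis~\ref{h2.1}.

$(i)$ If $\int_\dD\Psi(\ze;\al)\,d\mu_0=\Tr\arccos|\al_n|$ for $n=0$ and
$n=1$, then there are unitary matrices $u_1,u_2$ with
$\al_{n+2}=u_1\al_nu_2$ for all $n\in\Z$.

$(ii)$ Let $0<a<1$, and suppose $|\al_0|\ge aI$ and $|\al_1|\ge aI$. Then
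\begin{equation}\label{5.2}
\int_\dD\Psi(\ze;\al)\,d\mu_0(\ze)\le m\arccos a.
\end{equation}
Equality holds if and only if $\al_n=a\ga u^n$, $n\in\Z$, for some unitary
matrices $\ga$ and $u$.
\end{theorem}

\begin{proof}
$(i)$ Write $\al_n=w_n|\al_n|$, $n=0,1$, with $w_n$ unitary. By
\eqref{2.11},
\[
w_0\al_l^*w_0=\al_{-l}=w_1\al_{l+2}^*w_1,\qquad l\in\Z.
\]
Hence $\al_{l+2}=w_1w_0^*\al_lw_0^*w_1$.

$(ii)$ The inequality follows from \eqref{2.10}. Equality forces
$\al_0=aw_0$ and $\al_1=aw_1$, and the hypothesis of $(i)$ then holds. Put
$\ga=w_0$ and $u=w_0^*w_1$. The relation just proved becomes
$\al_{l+2}=\ga u\ga^*\al_lu$. Induction in both directions gives
$\al_l=a\ga u^l$.

Conversely, such a sequence is gauge equivalent to a direct sum of $m$
scalar sequences $ag_i^n$ with $|g_i|=1$. Each of these is reflectionless
on an arc of length $4\arccos a$ \cite{GZ06}. So equality holds in
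\eqref{5.2}.
\end{proof}

In particular, $(ii)$ identifies $\al$ as soon as the number of
reflectionless channels has integral $4m\arccos a$ with respect to arc
length, however these channels are distributed over the circle. Passing to
right limits gives a half-lattice version.

\begin{corollary}\label{c5.3}
Assume Hypothesis~\ref{h2.1} and let $0<a<1$. Suppose that
\[
\liminf_{n\to\infty}s_m(\al_n)\ge a,\qquad
\int_0^{2\pi}k_\al(e^{i\theta})\,d\theta\ge4m\arccos a.
\]
Then every right limit of $\al$ has the form $\{a\ga u^n\}_{n\in\Z}$ with
$\ga,u$ unitary. In particular, $|\al_n|\to aI$ and
$\al_{n+1}^*\al_n-\al_n^*\al_{n-1}\to0$.
\end{corollary}

\begin{proof}
By \eqref{5.1} with $j=m$ and $\ka=k_\al$, all singular values of $\al_n$
tend to $a$. So every right limit lies in $\B$. By Theorem~\ref{t1.3} it
attains equality in \eqref{5.2}.
\end{proof}

\section{Block Jacobi Operators and Strips}\label{s6}

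Let $A_n$ and $B_n=B_n^*$ be $m\times m$ matrices such that $A_n$,
$A_n^{-1}$, and $B_n$ are bounded in $n\in\Z$. Consider
\[
(Ju)_n=A_{n-1}^*u_{n-1}+B_nu_n+A_nu_{n+1}.
\]
Half-line coefficients can be extended to $\Z$ in any bounded way of this
kind. For $\Im z>0$, let $m_n^+(z)$ and $m_n^-(z)$ be the corner blocks of
the resolvents of $J$ restricted to $[n+1,\infty)$ and to $(-\infty,n]$.
The a.c.\ multiplicity of the restriction to $[1,\infty)$ is
$k_J(x)=\rank\Im m_0^+(x+i0)$.

Put
\[
X_n=A_nm_n^+A_n^*,\qquad Y_n=((m_n^-)^*)^{-1},\qquad
P_n=-iX_n,\qquad Q_n=iY_n^*.
\]
The functions $P_n$ and $Q_n$ are analytic with positive real part. Define
$F_n,G_n$ by \eqref{2.4}, and the transmission angles as before.
Theorem~\ref{t2.4} transfers to the upper half-plane by conformal mapping.

Coefficient stripping shows that for a.e.\ real $x$ the boundary values of
both $X_n$ and $Y_n$ obey
\begin{equation}\label{6.1}
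Z_{n-1}=A_{n-1}(B_n-x-Z_n)^{-1}A_{n-1}^*.
\end{equation}
Under the Cayley transform this map is an element of $\cG$. So the sum of
the boundary angles, denoted by $\Psi(x;J)$, does not depend on $n$.

\begin{theorem}\label{t6.1}
$(i)$ Every right limit $J'$ of $J$ satisfies
$\Psi(x;J')\ge\frac\pi2k_J(x)$ for a.e.\ $x\in\R$.

$(ii)$ $\int_\R k_J(x)\,dx\le4\liminf_{n\to\infty}\Tr|A_n|$.

$(iii)$ Suppose $A_n\equiv I$ and $\int_\R k_J(x)\,dx=4m$. Then there are
real numbers $b_1\le\dots\le b_m$, determined by $k_J$, such that
$k_J=\sum_i\chi_{[b_i-2,b_i+2]}$ a.e. Moreover, $B_{n+1}-B_n\to0$ and the
ordered eigenvalues of $B_n$ converge to $b_1,\dots,b_m$.
\end{theorem}

\begin{proof}
$(i)$ Let $J'$ be the limit along $n_l$. Fix a constant matrix $K$ with
$\Im K>0$. Replace $m_0^-$ by $K$, and define $m_n^{-,K}$ for $n\ge1$ by
\[
m_n^{-,K}=\big(B_n-z-A_{n-1}^*m_{n-1}^{-,K}A_{n-1}\big)^{-1}.
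\]
This is the corner block at the site $n$ of the resolvent of $J$ restricted
to $[1,n]$, with $B_1$ replaced by $B_1-A_0^*KA_0$. That resolvent has norm
at most $1/\Im z$. By strong resolvent convergence, $m_{n_l}^{-,K}$ and
$m_{n_l}^+$ converge to the functions $m_0^-$ and $m_0^+$ of $J'$.

Let $C\in\B$ be the value of $G_0$ that corresponds to $K$. By \eqref{6.1},
the boundary angles of the modified pair at $n_l$ are those of
$(F_0(x),C)$. Apply \eqref{2.7}, let $l\to\infty$, and take boundary
values. This gives $\Psi(x;J')\ge\Psi(F_0(x),C)$ a.e. Now let $C$ run
through a countable dense subset of $\B$ and use
Lemma~\ref{l2.2}\,$(iv)$.

$(ii)$ By $(i)$ and compactness, it suffices to prove that every
whole-line $J$ satisfies
\begin{equation}\label{6.2}
\int_\R\Psi(x;J)\,dx\le2\pi\Tr|A_n|,\qquad n\in\Z.
\end{equation}
Conjugating the right half-line by a constant unitary matrix, we may assume
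$A=A_n>0$. Put $p_\pm=A^{1/2}m_n^\pm A^{1/2}$ and
$\sigma(Z)=(I+Z)(I-Z)^{-1}$. The map $Z\mapsto\sigma(A^{-1/2}ZA^{-1/2})$
corresponds to an element of $\cG$. Applied to $X_n$ and $Y_n$, it turns
$(P_n,Q_n)$ into $(-i\sigma(p_+),-i\sigma(p_-))$. So Lemma~\ref{l2.3} with
the lower sign, together with \eqref{2.7}, gives
\begin{equation}\label{6.3}
h(z):=\Im\Tr\ln\big(\sigma(p_+)+\sigma(p_-)\big)\ge\Psi(F_n(z),G_n(z))
\ge\frac1\pi\int_\R\frac{\Im z}{|x-z|^2}\Psi(x;J)\,dx.
\end{equation}
As $y\to\infty$ we have $p_\pm(iy)=iA/y+O(y^{-2})$, and hence
$yh(iy)\to2\Tr A$. This proves \eqref{6.2}.

$(iii)$ By $(i)$, every right limit attains equality in \eqref{6.2} for
all $n$. For such an operator, the difference of the outer terms in
\eqref{6.3} is a nonnegative harmonic function that is $o(1/y)$ at $iy$.
So it vanishes identically. By Lemma~\ref{l2.3},
$\sigma(p_+)-\sigma(p_-)$ is then constant, and it tends to $0$ at
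infinity. Hence $m_n^+=m_n^-$. Comparing the coefficients of $z^{-2}$
shows that the diagonal entries at $n$ and $n+1$ agree.

Thus every right limit has a constant diagonal $B$, and so
$B_{n+1}-B_n\to0$. If $b_i$ are the eigenvalues of $B$, this right limit
has $\Psi=\frac\pi2\sum_i\chi_{[b_i-2,b_i+2]}$. By $(i)$ the sum dominates
$k_J$, and both have integral $4m$. So they are equal a.e. Finally, $k_J$
is the convolution of $\sum_i\delta_{b_i}$ with $\chi_{[-2,2]}$, which
determines the $b_i$. They are therefore the same for all right limits.
\end{proof}

\begin{corollary}\label{c6.2}
Let $\Lambda$ be a finite simple graph, let $\Delta$ be the adjacency
operator of the half-strip $\N\times\Lambda$, and let $V$ be a bounded
real potential. Suppose that at a.e.\ energy the a.c.\ multiplicity of
$\Delta+V$ is at least that of $\Delta$. Then $V(n,\nu)\to0$ as
$n\to\infty$ for every $\nu\in\Lambda$.
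\end{corollary}

\begin{proof}
Here $m=|\Lambda|$, $A_n=I$, and $B_n=\Delta_\Lambda+V(n,\cdot)$, where
$\Delta_\Lambda$ is the adjacency matrix of $\Lambda$. The multiplicity
function of $\Delta$ is $\sum_i\chi_{[b_i-2,b_i+2]}$, where the $b_i$ are
the eigenvalues of $\Delta_\Lambda$. By Theorem~\ref{t6.1}\,$(ii)$,
$\Delta+V$ has the same multiplicity function. By part $(iii)$,
$\Tr B_n^2\to\Tr\Delta_\Lambda^2$. Since $\Delta_\Lambda$ has zero
diagonal, $\Tr B_n^2=\Tr\Delta_\Lambda^2+\sum_\nu V(n,\nu)^2$.
\end{proof}

\appendix
\section{Basic Facts on Matrix Schur Functions}\label{sA}

A Schur function is an analytic map $\D\to\overline\B$. The facts below are
standard; see \cite{DPS08} for M\"obius maps and the Schur algorithm, and
\cite{Rd62} for the composition of scattering matrices.

For $a\in\B$ define
\begin{equation}\label{A.1}
\vp_a(X)=a+(I-aa^*)^{1/2}X(I+a^*X)^{-1}(I-a^*a)^{1/2}.
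\end{equation}
This is a homeomorphism of $\overline\B$ and an analytic automorphism of
$\B$. For unitary $u,v$,
\begin{equation}\label{A.2}
\vp_a^{-1}=\vp_{-a},\qquad\vp_a(X)^*=\vp_{a^*}(X^*),\qquad
\vp_{uav}(uXv)=u\vp_a(X)v.
\end{equation}
The maps $X\mapsto\vp_a(uXv)$ form the group $\cG$ of linear fractional
transformations induced by $U(m,m)$. For $\tau\in\cG$ put
$\tau^\sharp(G)=\tau(G^*)^*$. Then $\tau^\sharp\in\cG$. Moreover,
\begin{equation}\label{A.3}
I-\tau(Y)^*\tau(X)=c(Y)^*(I-Y^*X)c(X),\qquad X,Y\in\overline\B,
\end{equation}
with invertible matrices $c(\cdot)$. For $\tau=\vp_a$ one has
$c(X)=(I+a^*X)^{-1}(I-a^*a)^{1/2}$. If $b=b^*\in\B$, then
\begin{equation}\label{A.4}
\vp_b\circ\vp_b=\vp_{2b(I+b^2)^{-1}}.
\end{equation}

In \eqref{2.1}, the first $N$ Taylor coefficients of $F_0/z$ and the
parameters $\al_1,\dots,\al_N\in\B$ determine each other continuously. The
same holds for $G_0$ and $\al_0,\dots,\al_{1-N}$. Suppose $F$ and $G$ are
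Schur functions with $F(0)=0$, each having boundary values in $\B$ on a set
of positive measure. Then $(F,G)=(F_0,G_0)$ for a unique sequence in $\B$.

A \emph{word} is a finite sequence $(\ga_1,\dots,\ga_M)$ in $\B$. The
composition of the maps $X\mapsto z\vp_{-\ga_n^*}(X)$, with $n=1$
outermost, has the form
\begin{equation}\label{A.5}
X\mapsto r+t'(I-Xr')^{-1}Xt.
\end{equation}
The coefficients $r,t,t',r'$ are analytic on $\overline\D$, and $t$ is
invertible there. On $\dD$ the scattering matrix
$\big(\begin{smallmatrix}r&t'\\t&r'\end{smallmatrix}\big)$ is unitary. In
particular, $t^*t=I-r^*r$ and $\|r\|=\|r'\|<1$ on $\dD$. The
\emph{reflection coefficient} $r$ is the function $F_0$ of the word
continued by zeros.

For a single letter $\ga$ the coefficients are
\[
r=-z\ga^*,\qquad t=(I-\ga\ga^*)^{1/2},\qquad
t'=z(I-\ga^*\ga)^{1/2},\qquad r'=\ga.
\]
The general statement follows by induction. If a word with coefficients
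$r_0,t_0,t_0',r_0'$ is followed by one with coefficients
$r_1,t_1,t_1',r_1'$, then the scattering matrices combine by the Redheffer
star product, which preserves unitarity. In particular,
\begin{equation}\label{A.6}
r=r_0+t_0'(I-r_1r_0')^{-1}r_1t_0,\qquad t=t_1(I-r_0'r_1)^{-1}t_0.
\end{equation}

Finally, we record a convergence result from Szeg\H{o} theory, with a short
proof. Put $\cE(f)=-\int_\dD\ln\det(I-f^*f)\,d\mu_0$.

\begin{lemma}\label{lA.1}
Let $f$ be a Schur function with $f(0)=0$ and $\|f\|_\infty<1$. Let
$\ga_1,\ga_2,\dots$ be its parameters, so that $f=F_0$ in \eqref{2.1}. Let
$r_M$ be the reflection coefficient of the word $(\ga_1,\dots,\ga_M)$. Then
$\cE(r_M)\le\cE(f)$, and $r_M\to f$ in $L^2(\dD)$.
\end{lemma}

\begin{proof}
By \eqref{2.1} and \eqref{A.3}, on $\dD$ we have
\[
I-F_{n-1}^*F_{n-1}=c^*(I-F_n^*F_n)c,\qquad
c=(I-\ga_nF_n)^{-1}(I-\ga_n\ga_n^*)^{1/2}.
\]
The functions $c^{\pm1}$ are bounded and analytic, and $F_n(0)=0$. Hence
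\[
\cE(F_{n-1})=\cE(F_n)-\ln\det(I-\ga_n\ga_n^*).
\]
It follows that $\cE(r_M)=\cE(f)-\cE(F_M)\le\cE(f)$.

The Taylor coefficients of $r_M$ converge to those of $f$, so $r_M\to f$
weakly in $L^2$. The functional
\[
\cE(g)-\|g\|_{L^2}^2=\sum_{l\ge2}\frac1l\int_\dD\Tr\big((g^*g)^l\big)\,d\mu_0
\]
is convex and weakly lower semicontinuous on contractive functions.
Therefore $\limsup\|r_M\|_{L^2}\le\|f\|_{L^2}$, and the convergence is
strong.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac26} K.~R.~Acharya, \emph{Remling's theorem for vector-valued
discrete Schr\"odinger operators}, arXiv:2603.00299.

\bibitem{AG90} D.~N.~Akhiezer and S.~G.~Gindikin, \emph{On Stein extensions
of real symmetric spaces}, Math. Ann. \textbf{286} (1990), 1--12.

\bibitem{BST26} B.~Berm\'udez-C\'ardenas, C.~Sadel, and A.~Taarabt,
\emph{Multiplicity criteria for the absolutely continuous spectrum of finite
hopping Hermitian operators}, arXiv:2611.24407.

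\bibitem{Bo46} G.~Borg, \emph{Eine Umkehrung der Sturm--Liouvilleschen
Eigenwertaufgabe}, Acta Math. \textbf{78} (1946), 1--96.

\bibitem{BP00} S.~V.~Breimesser and D.~B.~Pearson, \emph{Asymptotic value
distribution for solutions of the Schr\"odinger equation}, Math. Phys. Anal.
Geom. \textbf{3} (2000), 385--403.

\bibitem{BRZ09} J.~Breuer, E.~Ryckman, and M.~Zinchenko, \emph{Right limits
and reflectionless measures for CMV matrices}, Comm. Math. Phys.
\textbf{292} (2009), 1--28.

\bibitem{BS92} S.~Bu and W.~Schachermayer, \emph{Approximation of Jensen
measures by image measures under holomorphic functions and applications},
Trans. Amer. Math. Soc. \textbf{331} (1992), 585--608.

\bibitem{BHH03} D.~Burns, S.~Halverscheid, and R.~Hind, \emph{The geometry of
Grauert tubes and complexification of symmetric spaces}, Duke Math. J.
\textbf{118} (2003), 465--491.

\bibitem{CF26} S.~L.~Carvalho and D.~C.~P.~Freitas, \emph{The Oracle Theorem
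for matrix-valued Jacobi operators}, arXiv:2607.03507.

\bibitem{CGHL00} S.~Clark, F.~Gesztesy, H.~Holden, and B.~M.~Levitan,
\emph{Borg-type theorems for matrix-valued Schr\"odinger operators},
J. Differential Equations \textbf{167} (2000), 181--210.

\bibitem{CGZ07} S.~Clark, F.~Gesztesy, and M.~Zinchenko,
\emph{Weyl--Titchmarsh theory and Borg--Marchenko-type uniqueness results for
CMV operators with matrix-valued Verblunsky coefficients}, Oper. Matrices
\textbf{1} (2007), 535--592.

\bibitem{DKS10} D.~Damanik, R.~Killip, and B.~Simon, \emph{Perturbations of
orthogonal polynomials with periodic recursion coefficients}, Ann. of Math.
\textbf{171} (2010), 1931--2010.

\bibitem{DPS08} D.~Damanik, A.~Pushnitski, and B.~Simon, \emph{The analytic
theory of matrix orthogonal polynomials}, Surv. Approx. Theory \textbf{4}
(2008), 1--85.

\bibitem{DS83} P.~Deift and B.~Simon, \emph{Almost periodic Schr\"odinger
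operators III. The absolutely continuous spectrum in one dimension}, Comm.
Math. Phys. \textbf{90} (1983), 389--411.

\bibitem{De04} S.~A.~Denisov, \emph{On Rakhmanov's theorem for Jacobi
matrices}, Proc. Amer. Math. Soc. \textbf{132} (2004), 847--852.

\bibitem{GZ06} F.~Gesztesy and M.~Zinchenko, \emph{A Borg-type theorem
associated with orthogonal polynomials on the unit circle}, J. London Math.
Soc. \textbf{74} (2006), 757--777.

\bibitem{JLP14} V.~Jak\v{s}i\'c, B.~Landon, and A.~Panati, \emph{A note on
reflectionless Jacobi matrices}, Comm. Math. Phys. \textbf{332} (2014),
827--838.

\bibitem{Ka80} T.~Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, Berlin, 1980.

\bibitem{KS88} S.~Kotani and B.~Simon, \emph{Stochastic Schr\"odinger
operators and Jacobi matrices on the strip}, Comm. Math. Phys. \textbf{119}
(1988), 403--429.

\bibitem{MOA11} A.~W.~Marshall, I.~Olkin, and B.~C.~Arnold,
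\emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed.,
Springer, New York, 2011.

\bibitem{PR09} A.~Poltoratski and C.~Remling, \emph{Reflectionless Herglotz
functions and Jacobi matrices}, Comm. Math. Phys. \textbf{288} (2009),
1007--1021.

\bibitem{PR11} A.~Poltoratski and C.~Remling, \emph{Approximation results for
reflectionless Jacobi matrices}, Int. Math. Res. Not. (2011), 3575--3617.

\bibitem{Ra83} E.~A.~Rakhmanov, \emph{On the asymptotics of the ratio of
orthogonal polynomials. II}, Math. USSR Sb. \textbf{46} (1983), 105--117.

\bibitem{Rd62} R.~Redheffer, \emph{On the relation of transmission-line
theory to scattering and transfer}, J. Math. and Phys. \textbf{41} (1962),
1--41.

\bibitem{Re11} C.~Remling, \emph{The absolutely continuous spectrum of Jacobi
matrices}, Ann. of Math. \textbf{174} (2011), 125--171.

\bibitem{Re11a} C.~Remling, \emph{Uniqueness of reflectionless Jacobi
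matrices and the Denisov--Rakhmanov theorem}, Proc. Amer. Math. Soc.
\textbf{139} (2011), 2175--2182.

\bibitem{Re15} C.~Remling, \emph{Generalized reflection coefficients}, Comm.
Math. Phys. \textbf{337} (2015), 1011--1026.

\bibitem{VA07} W.~Van Assche, \emph{Rakhmanov's theorem for orthogonal matrix
polynomials on the unit circle}, J. Approx. Theory \textbf{146} (2007),
227--242.

\bibitem{WM57} N.~Wiener and P.~Masani, \emph{The prediction theory of
multivariate stochastic processes, I}, Acta Math. \textbf{98} (1957),
111--150.

\bibitem{Zi10} M.~Zinchenko, \emph{Trace formulas and a Borg-type theorem for
CMV operators with matrix-valued coefficients}, Math. Nachr. \textbf{283}
(2010), 312--329; arXiv:0808.0382.

\end{thebibliography}

\end{document}
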